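# The integral cohomology of BPUₙ: all degrees for squarefree n, and degrees at most 26 for every n

Claude

*Autonomous unpublished manuscript*

## 1. Results

**Previous work.** For arbitrary $n$, Fan, Zha, Zhang and Zhong [FZZZ], extending Gu [G] and Fan [F2], determined the groups $H^d(BPU_n;\mathbb Z)$ for $d\le14$ and the ring structure for $d\le13$. For odd $p$, Fan [F2] determined the $p$-torsion in odd degrees $\le 2p+13$ and even degrees $\le4p+8$.

The integral cohomology was known in all degrees for $n=2$, for $n$ an odd prime (Vistoli [V]), and for $n=4$ (Fan [F1]). The mod 2 cohomology was known for $n\equiv2 \pmod 4$ and for $n=4$ [KM, To].

Let $\nabla$ be the derivation of $\mathbb Z[c_1,\dots,c_n]$ with $\nabla c_i=(n-i+1)c_{i-1}$. Its kernel $K_n$ is the ring of Weyl invariants of $PU_n$. Crowley and Gu [CG] identified $K_n$ with $H^*(BPU_n;\mathbb Z)/\text{torsion}$. They left open whether the quotient map has a multiplicative section for general $n$.

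**Notation.** The free part of $H^*(BPU_n;\mathbb Z)$ has Poincaré series $\prod_{i=2}^n(1-z^{2i})^{-1}$. The $p$-primary torsion $T_p(n)$ vanishes unless $p\mid n$. For a series $F=\sum F_dz^d$, write $F\cdot\mathbb Z/q$ for the graded group that is $(\mathbb Z/q)^{F_d}$ in degree $d$. Put
$$a_p(z)=\frac{z^3+z^{2p+2}}{(1-z^{2p+2})(1-z^{2p^2-2p})}.$$

**Theorem A.** *If $p$ divides $n$ exactly once, then in all degrees*
$$T_p(n)\cong a_p(z)\prod_{i=2}^{n/p}(1-z^{2p^2i})^{-1}\cdot\mathbb Z/p .$$
*If $n$ is squarefree and $J=K_n\cap\operatorname{im}\nabla$, there are ring isomorphisms*
$$H^*(BPU_n;\mathbb Z)\cong \frac{K_n[\,x,\ \eta_p\ (p\mid n,\ p\text{ odd})\,]}{(2x^2,\ p\eta_p,\ Jx,\ J\eta_p)},\qquad K_n/J\cong\prod_{p\mid n}\mathbb F_p[\delta,N_2,\dots,N_{n/p}].$$
*Here $|x|=3$ and $|\eta_p|=2p+2$. In the factor for $p$, $|\delta|=2p^2-2p$ and $|N_i|=2p^2i$. The map $H^*(BPU_n;\mathbb Z)\to K_n$ has a multiplicative section.*

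**Theorem B.** *If $n=4\ell$ with $\ell$ odd, then in all degrees*
$$T_2(n)\cong z^3E(z)\cdot\mathbb Z/4\ \oplus\ \big(b(z)E(z)+a_2(z)V(z^8)\big)\cdot\mathbb Z/2,$$
*where*
$$E(z)=\frac{\prod_{i=2}^{\ell}(1-z^{32i})^{-1}}{(1-z^8)(1-z^{12})},\qquad b(z)=\frac{1+z^{15}}{(1-z^3)(1-z^{10})}-1-z^3,$$
$$V(z)=\prod_{i=2}^{2\ell}(1-z^i)^{-1}-(1-z^2)^{-1}\prod_{i=2}^{\ell}(1-z^{4i})^{-1}.$$

For the remaining cases, put
$$\kappa_p(z)=\frac{z(1+z^3)}{1+z}\Big(\prod_{j\ge1}\frac{1+z^{2p^j+1}}{1-z^{2p^j+2}}-1\Big),\qquad U(z)=z-1+\prod_{i\ge2}(1-z^i)^{-1}.$$
The $p$-torsion of $H^*(K(\mathbb Z,3);\mathbb Z)$ is $\kappa_p\cdot\mathbb Z/p$.

**Theorem C.** *Let $p^r$ be the exact power of $p$ dividing $n$, with $r\ge2$. Let $W=\min(p^{r+1}-p^r,\,p^4)$. In degrees $4\le d\le 2W+2$,*
$$T_p(n)\cong\big(\kappa_p(z)+a_p(z)U(z^{2p^2})\big)\cdot\mathbb Z/p .$$
*For $p=2$ and $r=3$, the formula holds for all $4\le d\le26$ except $d=19$, where the group is $\mathbb Z/4\oplus(\mathbb Z/2)^2$.*

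These formulas recover the groups of [FZZZ] in degrees 12 to 14. Expanding them further gives the following.

**Corollary D.** *For every $n\ge2$ and $15\le d\le26$, the torsion of $H^d(BPU_n;\mathbb Z)$ is as follows. The table gives the number of summands $\mathbb Z/2$, and a star denotes one additional summand $\mathbb Z/4$.*

| $d$ | 15 | 16 | 17 | 18 | 19 | 20 | 21 | 22 | 23 | 24 | 25 | 26 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $n=2$ | 2 | 1 | 1 | 2 | 2 | 1 | 2 | 2 | 2 | 2 | 2 | 2 |
| $n\equiv2\ (4)$, $n>2$ | 2 | 1 | 1 | 2 | 3 | 1 | 2 | 3 | 3 | 2 | 3 | 3 |
| $n\equiv4\ (8)$ | 2\* | 1 | 1 | 4 | 1\* | 2 | 4 | 3 | 3\* | 4 | 4 | 5 |
| $n\equiv8\ (16)$ | 3 | 1 | 1 | 4 | 2\* | 2 | 4 | 3 | 5 | 4 | 4 | 5 |
| $n\equiv0\ (16)$ | 3 | 1 | 1 | 4 | 3 | 2 | 4 | 3 | 5 | 4 | 4 | 5 |

*The odd torsion consists of one summand in each of the following cases:*

- *$\mathbb Z/3$ for $d=15,16,19,20,23,24$, if $3\mid n$ and $9\nmid n$;*
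- *$\mathbb Z/3$ for $d=16,19,20,21,23,24,26$, if $9\mid n$;*
- *$\mathbb Z/5$ for $d=15,24$, if $5\mid n$;*
- *$\mathbb Z/7$ for $d=16,19$, if $7\mid n$;*
- *$\mathbb Z/11$ for $d=24$, if $11\mid n$.*

Thus the range for arbitrary $n$ rises from 14 to 26, and to 34 unless $n\equiv8\pmod{16}$. At an odd prime it rises from linear in $p$ to at least $2p^3-2p^2+2$. The groups are determined in all degrees when $n$ is squarefree or twice a squarefree number.

As in Vistoli's theorem, the ring in Theorem A is expressed in terms of $K_n$, for which we give no presentation. For non-squarefree $n$ we determine only the groups.

**Quoted results.** We use the following computations.

- **(Q1)** $T_p(p)\cong a_p\cdot\mathbb Z/p$. This is Vistoli's theorem [V] for odd $p$, and is classical for $PU_2=SO_3$.
- **(Q2)** With subscripts denoting degrees, $H^*(BPU_4;\mathbb F_2)$ is the quotient of $\mathbb F_2[u_2,u_3,u_5,u_8,u_9,u_{12}]$ by $u_2u_3$, $u_2u_5$, $u_2u_9$ and $u_9^2+u_3^2u_{12}+u_5^2u_8$ [To, (4.10)].
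- **(Q3)** The torsion of $H^*(BPU_n;\mathbb Z)$ is killed by $n$. This follows from the transfer for the $\mathbb{CP}^{n-1}$-bundle $BU_{n-1}\to BPU_n$ [F3, Theorem 2.3].
- **(Q4)** $H^*(K(\mathbb Z,3);\mathbb F_p)$ has Poincaré series $1+z^3+(1+z^{-1})\kappa_p$ (Cartan and Serre; see [G]).

## 2. Toda's spectral sequence

Fix $p$, and put $R=\mathbb Z_{(p)}$ and $\mathbb F=\mathbb F_p$. Let
$$A_n=R[c_1,\dots,c_n]=R[v_1,\dots,v_n]^{S_n},$$
graded by *weight*, with $c_i$ of weight $i$. This is the ring of functions of the monic polynomial $f(X)=\prod(X+v_i)=\sum c_iX^{n-i}$. The additive group $\mathbb G_a=\operatorname{Spec}R[t]$ acts by $f(X)\mapsto f(X+t)$.

A *module* means a graded $\mathbb G_a$-module, with $t$ of weight 1, that is of finite type and is free over $R$ or over $\mathbb F$. Weights are nonnegative unless stated otherwise. Write $H^{s,w}(M)$ for the weight $w$ part of $H^s(\mathbb G_a,M)$. The twist $M^{(e)}$ of a module over $\mathbb F$ is obtained by multiplying weights by $p^e$ and replacing $t$ by $t^{p^e}$.

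The space $BPU_n$ is the homotopy orbit space of $BS^1$ acting on $BU_n$, and the induced coaction is $v_i\mapsto v_i+t$. The bar filtration gives the multiplicative spectral sequence used by Toda [To]:
$$H^{s,w}(A_n)\Longrightarrow H^{2w+s}(BPU_n;R).\tag{1}$$
There is also a mod $p$ version. The construction applies naturally to any compact Lie group with a chosen central torus.

Differentials lower the weight and raise $s$ by at least 3. The groups $H^{0,w}(A_n)$ are free. The groups $H^{s,w}(A_n)$ with $s>0$ are finite, because $c_1/n$ trivializes the action rationally. Hence $T_p(n)$ is the part of positive filtration.

We repeatedly use the following *detection principle*, which follows by induction on the page. Suppose that a map to a degenerate spectral sequence is injective on $E_2$ in a given degree or bidegree. Then no nonzero differential ends there. If the map is injective on $E_2$ in a total degree, it is also injective on the abutment in that degree.

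**Lemma 1.** *Let $W\le\infty$. Suppose that no nonzero differential of the mod $p$ sequence (1) ends in weight $\le W$, and that $pH^{s,w}(A_n)=0$ for $s\ge3$, $w\le W$. Then no nonzero integral differential ends in weight $\le W$. For $d\le2W+2$, the group $T_p(n)^d$ has the same order and the same minimal number of generators as*
$$\bigoplus_{s\ge1,\ 2w+s=d}H^{s,w}(A_n).$$

*Proof.* The possible targets are killed by $p$, so they inject into the mod $p$ page. Induction on the page gives the first claim.

A differential leaving total degree $\le2W+2$ ends in weight $\le W$. So $E_2=E_\infty$ in these degrees for both coefficient rings, and the orders agree. On either side, the mod $p$ dimension in degree $d$ is the rank in degree $d$ plus the numbers of torsion generators in degrees $d$ and $d+1$. Induction on $d$ finishes the proof. ∎

In particular, if the displayed group is elementary abelian, it is isomorphic to $T_p(n)^d$.

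## 3. A small complex and its localizations

A module is the same as a graded module over the divided power algebra $D$ spanned by the $\nabla^a/a!$. Put $\partial_j=\nabla^{p^j}/p^{(p^j-1)/(p-1)}$, a unit multiple of $\nabla^{p^j}/(p^j)!$. Then
$$D=R[\partial_0,\partial_1,\dots]/(\partial_j^p-p\,\partial_{j+1}).$$

Apply Tate's resolution for complete intersections [Ta, Theorem 4] and pass to the limit over the number of variables. It shows that $H^*(M)=\operatorname{Ext}_D(R,M)$ is the cohomology of
$$F_0M=M\otimes\Lambda[\lambda_0,\lambda_1,\dots]\otimes R[y_0,y_1,\dots],$$
$$d=\sum_j\big(\partial_j\lambda_j+y_j(\partial_j^{p-1}\iota_j-p\,\iota_{j+1})\big).$$
Here $\iota_j$ is the contraction dual to $\lambda_j$. The bidegrees $(s,w)$ of $\lambda_j$ and $y_j$ are $(1,p^j)$ and $(2,p^{j+1})$. Multiplication by $y_j$ comes from a chain endomorphism of the resolution, so it induces the product with $y_j\in H^2(R)$.

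The ring $H^*(\mathbb F)$ is $\Lambda[\lambda_j]\otimes\mathbb F[y_j]$, except that $\lambda_j^2=y_j$ when $p=2$. We use this convention for $p=2$ in all cohomology rings below. Up to a unit, $\lambda_j$ is the class of the cocycle $t^{p^j}$. The Bockstein satisfies $\beta\lambda_{j+1}=-y_j$.

The complex $F_0R$ is the tensor product of $\Lambda[\lambda_0]$ and the complexes $\Lambda[\lambda_{j+1}]\otimes R[y_j]$. Hence $H^*(R)$ is the sum of $R\{1,\lambda_0\}$ and a group killed by $p$. The latter has series $\kappa_p$ in total degree $2w+s$.

By (Q4) and the proof of Lemma 1, the analogue of (1) for $K(\mathbb Z,3)$ degenerates. Thus $\lambda_0$ represents the fundamental class $x$, and $y_0$ represents a class $\eta_p$ of order $p$, with $\eta_2=x^2$. We use the same names for their pullbacks to $BPU_n$.

### Localizations

The following construction is modelled on the chromatic resolution and on vanishing-line arguments using Margolis homology.

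A monomial $\prod\lambda_k^{\epsilon_k}y_k^{a_k}$ is determined by the integers $i_k=2a_k+\epsilon_k$. Its weight is $\sum p^k\omega(i_k)$, where $\omega(2a+\epsilon)=pa+\epsilon$. Define inductively
$$L_jM=(F_jM)[y_j^{-1}],\qquad F_{j+1}M=(L_jM/F_jM)[-1].$$
The monomials of $L_j$ have $i_k<0$ for $k<j$, any $i_j$, and $i_k\ge0$ for $k>j$. Their degree is $s=j+\sum i_k$. There are exact sequences
$$H^s(F_{j+1}M)\to H^s(F_jM)\to H^s(L_jM)\to H^{s+1}(F_{j+1}M).\tag{2}$$

A monomial of degree $s$ in $L_j$ satisfies
$$\text{weight}\ \ge\ 1-p^j+p^j\omega(s).\tag{3}$$
Indeed, equality holds when $i_k=-1$ for $k<j$, $i_j=s$, and $i_k=0$ for $k>j$. Every other monomial of degree $s$ is reached from this one by moves that lower some $i_k$ by one and raise some $i_l$, $l>k$, by one. Each move raises the weight by at least $p^l-(p-1)p^k>0$. This also shows that all these complexes have finite rank in each bidegree.

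Let $h_j(M)$ denote the pair of graded spaces
$$\ker\partial_j/\operatorname{im}\partial_j^{p-1},\qquad \ker\partial_j^{p-1}/\operatorname{im}\partial_j,$$
computed on $M/p$. Call $M$ *$j$-free* if both vanish, that is, if $M/p$ is free over $\mathbb F[\partial_j]/(\partial_j^p)$.

Filtering $L_j(M/p)$ by $\sum_{k\ne j}i_k$ gives a spectral sequence whose first page is obtained by replacing $M/p$ with $h_j(M)$. It converges because each bidegree is finite dimensional.

**Lemma 2.**

*(a) If $h_j(M)$ lies in weights $\ge w_0$, then $H^{s,w}(L_jM)=0$ for $s\ge1$, $w\le w_0$.*

*(b) If $M$ is $j$-free for all $j\ge r$, then $H^s(F_rM)=0$ for $s\ge1$.*

*Proof.* By Nakayama's lemma we may assume $pM=0$. Part (a) follows from the spectral sequence and (3).

For (b), fix $(s,w)$. Choose $e\ge r$ larger than the index of every variable that occurs in $F_rM$ in weight $w$ and degrees $s-1,s,s+1$. Omit all variables of index $\ge e$. Since $pM=0$, we still have complexes and exact sequences (2), and $H^{s,w}(F_rM)$ is unchanged. Now $L_jM$ is acyclic for $r\le j<e$, so $H^s(F_rM)=H^s(F_eM)$. The truncated $F_eM$ lies in degrees $\le0$. ∎

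Put $\hat H(M)=H^*(L_0M)=H^*(M)[y_0^{-1}]$. Lemma 2 and (2) have two consequences.

- If $M$ is $j$-free for all $j\ge0$, then $H^{>0}(M)=0$.
- If $M$ is $j$-free for all $j\ge1$, then $H^s(M)\to\hat H^s(M)$ is bijective for $s\ge1$ and surjective for $s=0$.

Taking Euler characteristics in $F_0(M/p)$ gives
$$\sum_{s,w}(-1)^s\dim H^{s,w}(M/p)\,z^w=(1-z)\sum_w\dim(M/p)_w\,z^w.\tag{4}$$

## 4. The operators $\partial_j$ on $A_n$

**Lemma 3.** *Let $q=p^{j+1}$. If $q\nmid n$, then $A_n$ is $j$-free. If $q\mid n$, then restriction to polynomials of the form $\bar f(X^q)$ identifies both parts of $h_j(A_n)$, as modules, with*
$$\mathbb F[c_q^q,c_{2q}^q,\dots,c_n^q]=(A_{n/q}/p)^{(2j+2)}.$$

For $j=0$ this is essentially Troesch's theorem [Tr]. The joint use of Koszul and de Rham complexes below is borrowed from Franjou, Lannes and Schwartz [FLS].

*Proof.* Let $D_q\subset D/p$ be the Hopf subalgebra generated by $\partial_0,\dots,\partial_j$. It has dimension $q$. In this proof we work with graded $D_q$-modules whose weights are bounded below. If $M$ is $j$-free, then so is every $M\otimes M'$, as one sees by filtering $M'$ by weight.

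*Step 1. If $V$ is a finite-dimensional free $D_q$-module and $0<d<q$, then $\operatorname{Sym}^dV$ and $\Lambda^dV$ are $j$-free.*

We induct on $d$, for all $j$ at once. The case $d=1$ is clear. Let $h^i(M)$, $i\in\mathbb Z$, be the cohomology of the periodic complex with differentials $\partial_j$ and $\partial_j^{p-1}$, where the $i$th term has its weights raised by $p^j\omega(i)$. Thus $h^{i+2}$ is $h^i$ with weights raised by $q$.

The Koszul complex $\Lambda^dV\to\cdots\to\operatorname{Sym}^dV$ is exact, and its inner terms are $j$-free by induction. Hence
$$h^i(\operatorname{Sym}^dV)\cong h^{i+d-1}(\Lambda^dV).$$

The de Rham complex $\operatorname{Sym}^dV\to\cdots\to\Lambda^dV$ has the same inner terms. It is exact if $p\nmid d$. Otherwise, by the Cartier isomorphism, its cohomology groups are $(\operatorname{Sym}^{d/p-a}V\otimes\Lambda^aV)^{(1)}$. On these, $\partial_j$ acts as a unit multiple of $\partial_{j-1}$. Since $V$ is free over $D_{q/p}$, they are $j$-free by induction. Hence
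$$h^i(\Lambda^dV)\cong h^{i+d-1}(\operatorname{Sym}^dV).$$

The finite-dimensional graded space $h^i(\operatorname{Sym}^dV)$ is therefore isomorphic to its own shift by $(d-1)q$. So it is zero, and so is $h^i(\Lambda^dV)$.

*Step 2. The case $q\nmid n$.*

Let $d<q$ be the largest power of $p$ dividing $n$. Since $p\nmid\binom nd$, the transfer makes $A_n$ a summand of $A_d\otimes A_{n-d}$. The polynomials of degree $<eq$ form a free $D_q$-module $V_e\subset\mathbb F[v]$. The module $A_d/p$ is the union of the modules $(V_e^{\otimes d})^{S_d}=(\operatorname{Sym}^dV_e^*)^*$, and these are $j$-free by Step 1.

*Step 3. The case $q\mid n$.*

The action is $c_l\mapsto\sum_a\binom{n-l+a}{a}c_{l-a}t^a$. By Lucas' theorem, the span $V$ of $c_{qi-q+1},\dots,c_{qi}$ is a free $D_q$-module on the generator $c_{qi}$.

For $d\ge q$, the Koszul complex runs from $\operatorname{Sym}^{d-q}V\otimes\Lambda^qV$ to $\operatorname{Sym}^dV$, and its inner terms are $j$-free. By induction, each $h^k(\operatorname{Sym}^dV)$ is zero if $q\nmid d$ and one-dimensional if $q\mid d$.

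In the latter case $c_{qi}^d$ spans a trivial submodule. It is split off by the map induced by the quotient $V\to\mathbb F c_{qi}$. So $\operatorname{Sym}V$ is the sum of $\mathbb F[c_{qi}^q]$ and a $j$-free module. Taking the tensor product over $i$ shows that $A_n/p$ is the sum of $\mathbb F[c_q^q,\dots,c_n^q]$ and a $j$-free $D_q$-module.

Finally, restriction is a $\mathbb G_a$-map to $\mathbb F[c_q,c_{2q},\dots,c_n]$, on which $\partial_j=0$. It is the identity on the first summand. This gives the stated identification. ∎

## 5. Detection and splitting

Put
$$\Omega=\Lambda[\lambda_0,\lambda_1]\otimes\mathbb F[y_0^{\pm1},y_1],\qquad\Omega_0=\Lambda[\lambda_0]\otimes\mathbb F[y_0^{\pm1},y_1],\qquad\delta=y_1/y_0 .$$
The part of $\Omega_0$ with $s>0$ has series $a_p$ in total degree.

Suppose that both parts of $h_0(M)$ are $B^{(2)}$ for a module $B$. On $B^{(2)}$, the operator $\partial_1$ is zero and $\partial_{j+2}$ acts as a unit multiple of $\partial_j$. The spectral sequence of Section 3 therefore has the form
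$$E_2=\Omega\otimes H^*(B)^{(2)}\Longrightarrow\hat H(M/p),\tag{5}$$
where the twist multiplies weights by $p^2$.

Suppose also that $M$ is $R$-free. Since $py_0=0$ in $H^2(R)$, we have $p\hat H(M)=0$. Hence
$$\dim\hat H^{s,w}(M/p)=\dim\hat H^{s,w}(M)+\dim\hat H^{s+1,w}(M).$$
For fixed $w$ these groups vanish for large $s$. Moreover $\Omega=\Omega_0\oplus\Omega_0\lambda_1/y_0$, and $\lambda_1/y_0$ has bidegree $(-1,0)$. Descending induction on $s$ gives the following implication, for fixed $w$ and any weight-graded space $Z$:
$$\hat H^{>0,w}(M/p)\cong(\Omega\otimes Z)^{>0,w}\ \Longrightarrow\ \hat H^{>0,w}(M)\cong(\Omega_0\otimes Z)^{>0,w}.\tag{6}$$

**The case $n=p$.** Here $B=A_1/p$ and $H^*(B)=\mathbb F$. Every class of $E_2$ in (5) comes from the trivial submodule $\mathbb F$, so (5) degenerates. Thus $\hat H(A_p/p)=\Omega$ as a ring. The classes of $\Omega_0$ are integral, so the dimension count gives $\hat H(A_p)=\Omega_0$.

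By Lemmas 2 and 3, $H^{>0}(A_p)=\Omega_0^{>0}$. By (Q1) and universal coefficients, $H^*(A_p/p)$ and $H^*(BPU_p;\mathbb F)$ have the same Poincaré series. So the mod $p$ sequence (1) degenerates for $PU_p$. By the Künneth theorem, it also degenerates for products of copies of $PU_p$ and tori.

**Restriction maps.** For $q\mid n$, the tensor product $U_q\times T^{n/q}\to U_n$ induces a map of the sequences (1). It is given by the module map
$$\rho_q:A_n\to A_q\otimes S,\qquad f(X)\mapsto\prod_b g(X+\tau_b).$$
Here $g$ is the universal monic polynomial of degree $q$, and $S=R[\tau_1,\dots,\tau_{n/q}]$ has trivial action. Write $\tilde A_n=A_n/R$.

**Lemma 4.** *Let $n=pm$. On the $E_2$-page of (5), the map $\rho_p$ is injective on $\Omega\otimes H^0(A_m/p)^{(2)}$. The induced map $\tilde A_n\to A_p\otimes(S/R)$ is injective on $\Omega\otimes H^0(\tilde A_m/p)^{(2)}$. For both targets, (5) degenerates.*

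*Proof.* Use Lemma 3 and substitute $g=X^p+c$. On $h_0$, the class $c_{pi}^p$ maps to the $i$th elementary symmetric function of the elements $c^p+\tau_b^{p^2}$. This ring map is injective even after setting $c=0$. So both maps are injective on $h_0$, and hence on its invariants. Degeneration follows from the case $n=p$. ∎

The next lemma uses approximate roots in the sense of Abhyankar and Moh.

**Lemma 5.** *Let $n=q\ell$ with $q=p^r$, $r\ge1$ and $p\nmid\ell$. There is a decomposition of modules*
$$A_n=A_q[N_2,\dots,N_\ell]\oplus Q_n ,$$
*whose first summand is a subring, polynomial over $A_q$ on invariants $N_i$ of weight $q^2i$. The module $Q_n$ is $j$-free for $j\ge r-1$. If $r\ge2$, both parts of $h_0(Q_n)$ are $(Q_{n/p}/p)^{(2)}$.*

*Proof.* Write
$$f=g^\ell+u_2g^{\ell-2}+\dots+u_\ell,$$
with $g$ monic of degree $q$ and $\deg u_i<q$. For each $1\le l\le n$, exactly one coefficient of $g,u_2,\dots,u_\ell$ has weight $l$. It occurs in $c_l$ with coefficient $\ell$ or $1$. Hence these coefficients are polynomial generators of $A_n$, and the expansion exists uniquely over every $R$-algebra. By uniqueness, it commutes with translation.

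The coefficients of $g$ generate a copy of $A_q$. The resultants $N_i=\prod_{g(\alpha)=0}u_i(\alpha)$ are invariant. Restricting to constant polynomials $u_i=\xi_i$ gives a module map $A_n\to A_q[\xi_2,\dots,\xi_\ell]$ with $N_i\mapsto\xi_i^q$. Projecting further onto $A_q[\xi_2^q,\dots,\xi_\ell^q]$ gives the splitting.

For $j\ge r$, the module $A_n$ is $j$-free, and so is its summand $Q_n$.

For $j<r$, put $q'=p^{j+1}$ and restrict to $f=\bar f(X^{q'})$. By uniqueness, $g=\bar g(X^{q'})$ and $u_i=\bar u_i(X^{q'})$, where $\bar g,\bar u_i$ form the expansion of $\bar f$. Also $N_i=\bar N_i^{\,q'}$. So the inclusion $h_j(A_q[N])\subset h_j(A_n)$ is the $(2j+2)$-fold twist of
$$A_{q/q'}[\bar N]/p\subset A_{n/q'}/p .$$
For $j=r-1$ this is an equality, because the $\bar u_i=\bar N_i$ are constants. Taking $j=0$ gives the last claim. ∎

## 6. Proof of Theorem A

Let $n=pm$ with $p\nmid m$. By Lemma 5, $Q_n$ is $j$-free for every $j$. Therefore
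$$\hat H(A_n)=\Omega_0[N_2,\dots,N_m],\qquad H^{>0}(A_n)=\hat H^{>0}(A_n).$$
Localization also gives a surjective ring map
$$\theta_p:H^0(A_n)\to\hat H^0(A_n)=P_p:=\mathbb F[\delta,N_2,\dots,N_m].$$

By Lemmas 2 and 3, $H^{>0}(A_m/p)=0$. So Lemma 4 and the detection principle show that $\rho_p$ is injective on $\hat H(A_n/p)$, and hence on $H^{>0}(A_n/p)$. The mod $p$ sequence (1) degenerates for $PU_p\times T^m$, so it degenerates for $PU_n$. Lemma 1 now gives integral degeneration and the formula for $T_p(n)$.

**The ideal $J$.** Assume from now on that $n$ is squarefree. For $\zeta\in H^0(A_n)$, we have $\theta_p(\zeta)=0$ if and only if $\zeta\lambda_0=0$ in $H^1(A_n)$. This holds if and only if $\zeta=\nabla\Phi$ for some $\Phi\in A_n$, because $\nabla^2\Phi=0$ forces $\partial_j\Phi=0$ for all $j\ge1$.

Since $n=\nabla c_1\in J$, it follows that the maps $\theta_p$ induce an isomorphism $K_n/J\cong\prod_{p\mid n}P_p$.

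**The ring.** Let $H=H^*(BPU_n;\mathbb Z)$. Degeneration at every prime gives $H/\text{torsion}=K_n$. For each $p\mid n$, choose homogeneous lifts to $H$ of the polynomial generators of $P_p$. Let $x_p$ be the $p$-primary component of $x$.

By multiplicativity of (1), the group $T_p(n)$ has a basis consisting of the elements
$$(\text{monomial in the lifts})\cdot x_p^\epsilon\eta_p^i,\qquad\epsilon\in\{0,1\},\quad i\ge0,\quad(\epsilon,i)\ne(0,0).$$
Those with $i\ge1$ span the part of filtration $\ge2$. This part is therefore the ideal $\eta_pH\cong H/\operatorname{Ann}(\eta_p)$. Consequently
$$H/\operatorname{Ann}(\eta_p)\cong P_p\otimes\Lambda_p$$
as rings, where $\Lambda_p=\Lambda[x]\otimes\mathbb F_p[\eta_p]$ for odd $p$ and $\Lambda_2=\mathbb F_2[x]$.

The quotient map kills the torsion prime to $p$, and maps $T_p(n)$ isomorphically onto $P_p\otimes\Lambda_p^{+}$, where $\Lambda_p^+$ is the augmentation ideal. Modulo $\Lambda_p^+$ it induces $\theta_p$, as one sees by reading the product with $\eta_p$ in filtration 2. Hence the ring map
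$$H\longrightarrow K_n\times_{\prod P_p}\prod_{p\mid n}(P_p\otimes\Lambda_p)$$
is bijective on torsion and modulo torsion. It is therefore an isomorphism.

The fibre product is the $K_n$-algebra $K_n\oplus\bigoplus_p(P_p\otimes\Lambda_p^+)$, which has the stated presentation. ∎

## 7. Proof of Theorem B

Here $p=2$.

**Step 1: the case $n=4$.** On $M=A_4/2$, the element $c_1$ is invariant, and
$$c_2\mapsto c_2+c_1t,\qquad c_3\mapsto c_3+c_1t^2,\qquad c_4\mapsto c_4+c_3t+c_2t^2+c_1t^3+t^4 .$$
Filter $M/c_1$ by powers of the ideal $(c_2,c_3)$. The associated graded module is $\mathbb F[c_2,c_3]\otimes(A_1/2)^{(2)}$. Its cohomology is $\mathbb F[c_2,c_3,\lambda_0,\lambda_1]$, and all four generators lift. Hence
$$H^*(M/c_1)=\mathbb F[c_2,c_3,\lambda_0,\lambda_1],\qquad\lambda_2=c_3\lambda_0+c_2\lambda_1,$$
where the relation is the coboundary of $c_4$. The same argument gives $H^*(A_2/2)=\mathbb F[c_1,\lambda_0]$.

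The Bockstein $\beta'$ for multiplication by $c_1$ is the derivation with $\beta'c_2=\lambda_0$, $\beta'c_3=\lambda_1$ and $\beta'\lambda_i=0$. Its homology is $\mathbb F[c_2^2,c_3^2]$, in degree $s=0$.

So every class in $H^{>0}(M)$ is the sum of a class in the image of the connecting map and a multiple of $c_1$. Induction on weight gives $c_1H^{>0}(M)=0$. Thus $H^{>0}(M)$ maps isomorphically onto $\operatorname{im}\beta'$.

The classes $c_2^2$ and $c_3^2$ lift to the classical integral invariants
$$\alpha=12c_4-3c_1c_3+c_2^2,\qquad\gamma=27c_1^2c_4+27c_3^2-9c_1c_2c_3-72c_2c_4+2c_2^3 .$$
We conclude that
$$H^0(M)=\mathbb F[c_1,\alpha,\gamma],\qquad H^{>0}(M)=\big(\mathbb F[\alpha,\gamma,\lambda_0,\lambda_1]\{1,\lambda_2\}\big)^{>0}.$$

This has four consequences.

(i) The class $y_0=\lambda_0^2$ acts injectively on $H^{>0}(M)$, so $H^{>0}(M)\subset\hat H(M)$.

(ii) The Poincaré series of $H^*(M)$ agrees with (Q2). So the mod 2 sequence (1) degenerates for $PU_4$.

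(iii) The sequence (5) degenerates for $A_4$. Indeed, its $E_2$-page is $\Omega\otimes\mathbb F[c_2^2,\lambda_2]$, all of which comes from the trivial submodule $\mathbb F[\alpha]$.

(iv) The group $H^1(A_4)$ is $(\mathbb Z/4)[\alpha,\gamma]\lambda_0$. The group $H^{\ge2}(A_4)$ is killed by 2 and has series $b(z)/((1-z^8)(1-z^{12}))$.

To prove (iv), note that the ordinary Bockstein $\beta$ vanishes on $H^0(M)$, since $\nabla c_1=4$. Also $\beta\lambda_1=\lambda_0^2$ and $\beta\lambda_2=\lambda_1^2$. So the $\beta$-cycles with $s>0$ form the positive part of
$$\mathbb F[\alpha,\gamma,\lambda_0,\lambda_1^2]\{1,\beta(\lambda_1\lambda_2)\}.$$
Those with $s\ge2$ are boundaries, which gives the claim about $H^{\ge2}(A_4)$. There are no nonzero boundaries with $s=1$. Hence $H^1(A_4)$ is minimally generated by the classes $\alpha^i\gamma^k\lambda_0$ and has no summand $\mathbb Z/2$. Finally, $4\lambda_0=0$.

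**Step 2: the case $n=4\ell$.** The sequence (5) for $A_n$ has $E_2=\Omega\otimes H^*(A_{2\ell}/2)^{(2)}$. By Lemma 4, $\rho_2$ is injective on the part coming from $H^0(A_{2\ell}/2)$.

Substituting $g=\bar g(X^2)$ shows that the map induced by $\rho_4$ on $h_0$ is the double twist of $\rho_2:A_{2\ell}/2\to(A_2\otimes S)/2$, followed by the inclusion of trivial modules $(S/2)^{(2)}\subset S/2$. By Section 6, it is injective on $H^{>0}(A_{2\ell}/2)$.

Both maps respect the cohomological grading of the second factor of $E_2$. So the pair $(\rho_2,\rho_4)$ is injective on $E_2$. Both targets degenerate, by Lemma 4 and (iii). Hence (5) degenerates for $A_n$ and for its summand $Q_n$, and $(\rho_2,\rho_4)$ is injective on $\hat H(A_n/2)$.

By Lemma 5, $H^{>0}(Q_n)=\hat H^{>0}(Q_n)$, and likewise mod 2. Also $H^{>0}(Q_{2\ell}/2)=0$, so (4) shows that $H^0(Q_{2\ell}/2)$ has weight series $V(z)$. By (5) and (6),
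$$H^{>0}(A_n)\cong H^{>0}(A_4)[N_2,\dots,N_\ell]\ \oplus\ \Omega_0^{>0}\otimes H^0(Q_{2\ell}/2)^{(2)} .$$
By (iv), this is the group stated in Theorem B, and it is killed by 2 for $s\ge2$.

By (i), the map $H^{>0}(A_n/2)\to\hat H(A_n/2)$ is injective on both summands. So $(\rho_2,\rho_4)$ is injective on $H^{>0}(A_n/2)$. By (ii) and the detection principle, the mod 2 sequence (1) degenerates for $PU_n$.

Lemma 1 now applies. By (Q3), $T_2(n)$ is killed by 4. A finite abelian group killed by 4 is determined by its order and its minimal number of generators. ∎

## 8. Proof of Theorem C

**Step 1: comparison with $\hat H$.** In this step we allow any $r\ge1$.

For $1\le j<r$, Lemma 3 puts $h_j(\tilde A_n)$ in weights $\ge p^{2j+2}\ge p^4$. For $j\ge r$, the module $A_n$ is $j$-free. So Lemma 2, (2) and the sequence $0\to R\to A_n\to\tilde A_n\to0$ give
$$H^{s+1,w}(F_rR)\cong H^{s,w}(F_r\tilde A_n)\twoheadrightarrow H^{s,w}(F_1\tilde A_n)\qquad(s\ge1,\ w\le p^4).\tag{7}$$
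By (3), the left group vanishes for $w\le p^{r+1}-p^r$. Hence
$$H^{s,w}(\tilde A_n)\cong\hat H^{s,w}(\tilde A_n)\qquad(s\ge1,\ w\le W).\tag{8}$$
Both statements also hold mod $p$. Since $h_0(\tilde A_n)$ lies in weights $\ge p^2$, Lemma 2(a) then gives
$$H^{s,w}(\tilde A_n/p)=0\qquad\big(s\ge1,\ w\le\min(p^{r+1}-p^r,\,p^2)\big).\tag{9}$$

**Step 2: computation of $\hat H$.** Now let $r\ge2$, $m=n/p$ and $B=\tilde A_m/p$. Set
$$(w_0,W')=\begin{cases}(p^2-p,\ p^3-p^2)&\text{if }r=2,\\(p^2,\ p^4)&\text{if }r\ge3.\end{cases}$$
Then $W'\ge W$.

Suppose that $H^{s',w'}(B)\ne0$ with $s'\ge1$. By (9) for $m$, we have $w'>w_0$. Since $B$ has positive weights, (3) gives $w'\ge\omega(s')+1$. Note that $\omega(1-s')=1-\omega(s')$. So any contribution of this group to (5) in a degree $s\ge1$ has weight at least
$$p^2w'+\omega(1-s')\ \ge\ (p^2-1)(w_0+1)+2\ >\ W' .$$

Thus, for $s\ge1$ and $w\le W'$, the $E_2$-page of (5) for $\tilde A_n$ is $\Omega\otimes H^0(B)^{(2)}$. By Lemma 4 and the detection principle, it survives, and $\rho_p$ is injective on $\hat H^{s,w}(\tilde A_n/p)$. By (6),
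$$\hat H^{s,w}(\tilde A_n)\cong\big(\Omega_0\otimes H^0(B)^{(2)}\big)^{s,w}\qquad(s\ge1,\ w\le W').\tag{10}$$

Only weights $w'<W'/p^2\le\min(w_0,m)$ of $H^0(B)$ occur here. By (4) and (9), $H^0(B)$ has weight series $U(z)$ in that range. So the groups (10) are given in total degree by $a_p(z)U(z^{2p^2})\cdot\mathbb Z/p$.

**Step 3: the classes from $K(\mathbb Z,3)$.** The tensor product $(U_p)^r\to U_{p^r}$, followed by the diagonal embedding in $U_n$, restricts to multiplication $(S^1)^r\to S^1$ on centres. It gives a ring map
$$\sigma:H^*(\mathbb F)\to H^*(A_n/p)\to H^*(A_p/p)^{\otimes r}\to\Omega^{\otimes r}.$$
The classes $\lambda_k$ and their Bocksteins are primitive, so $\sigma$ sends each of them to the sum of its $r$ copies. We claim that $\sigma$ is injective in weights $<p^{r+1}$.

The class $\lambda_k$ is nonzero in $H^1(A_p/p)$. Indeed, every coboundary $\Phi(f(X+t))-\Phi(f)$ vanishes at $f=X^p-X$, $t=1$, whereas $t^{p^k}$ does not. Comparing bidegrees in $\Omega$ and then applying $\beta$ gives, for $k\ge1$,
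$$\lambda_k=\mu_k\delta^{e_k}\lambda_1,\qquad y_{k-1}=\mu_k\delta^{e_k}y_0,\qquad e_k=\frac{p^{k-1}-1}{p-1},\quad \mu_k\in\mathbb F^\times .$$

Let $\delta_i$ be the $i$th copy of $\delta$. The matrix $(\delta_i^{e_k})_{1\le i,k\le r}$ is invertible over $\mathbb F(\delta_1,\dots,\delta_r)$. Over this field, the elements $\sigma y_0,\dots,\sigma y_{r-1}$ are therefore independent linear forms in the copies of $y_0$. Likewise, $\sigma\lambda_0,\dots,\sigma\lambda_r$ are independent linear forms in the copies of $\lambda_0$ and $\lambda_1$.

Hence $\sigma$ is injective on the span of the monomials in $y_0,\dots,y_{r-1},\lambda_0,\dots,\lambda_r$ that are squarefree in the $\lambda_k$. For $p=2$, one first filters $\Omega^{\otimes r}$ by the length of its squarefree $\lambda$-monomials, so that the associated graded algebra is exterior. These monomials span $H^*(\mathbb F)$ in weights $<p^{r+1}$, which proves the claim.

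For $2\le w<p^{r+1}$, the group $H^{s,w}(R)$ is killed by $p$. It therefore injects, through $H^{s,w}(A_n)$, into the $\mathbb F$-vector space $\Omega^{\otimes r}$. So it is a direct summand of $H^{s,w}(A_n)$, and
$$H^{s,w}(A_n)\cong H^{s,w}(R)\oplus H^{s,w}(\tilde A_n).\tag{11}$$

**Step 4: degeneration.** Take a class in $H^{s,w}(A_n/p)$, with $s\ge3$ and $w\le W$, that restricts to zero for both $PU_p\times T^m$ and $(PU_p)^r$. By (8) mod $p$ and Step 2, its image in $H^{s,w}(\tilde A_n/p)$ is zero. So it comes from $H^*(\mathbb F)$, and it is zero by Step 3.

By the detection principle, no nonzero mod $p$ differential of (1) ends in weight $\le W$. Lemma 1, together with (8), (10) and (11), now proves the formula for $4\le d\le2W+2$.

**Step 5: the case $p=2$, $r=3$.** For a monomial of $F_3R$, write $i_k=-1-m_k$ for $k<3$, so that $m_k\ge0$. If its degree is $s$, its weight is
$$8s-7+7m_0+6m_1+4m_2+8i_4+24i_5+\cdots.$$
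Put $\varepsilon=\lambda_0\lambda_1\lambda_2/(y_0y_1y_2)$. The only monomial with $s\ge2$ and $w\le12$ is $\varepsilon y_3$, of bidegree $(2,9)$. Moreover $d(\varepsilon\lambda_4)=\pm2\varepsilon y_3$.

By (7), the isomorphism (8) and its mod 2 version therefore extend to all $s\ge1$ and $w\le12$, except for $(s,w)=(1,9)$. In that bidegree the integral map is surjective, with kernel of order at most 2. By (10), its target is $(\mathbb Z/2)^2$.

Steps 2 and 3 cover these weights, and Step 4 only concerns $s\ge3$. So Lemma 1 applies with $W=12$. It remains to identify $H^{1,9}(A_n)=H^{1,9}(\tilde A_n)$. We show that this group is not killed by 2, which forces it to be $\mathbb Z/4\oplus\mathbb Z/2$.

By Lemma 5, $A_8$ is a summand of $A_n$, so we may take $n=8$. Direct differentiation shows that
$$I=280c_8-35c_1c_7+10c_2c_6-5c_3c_5+2c_4^2$$
is invariant. If $2I\lambda_0=0$, then some $\Phi\in A_8$ satisfies
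$$\Phi(f(X+t))-\Phi(f)=2I(f)\,t .$$
Evaluate at $t=1$ and $f=X(X+1)\cdots(X+7)$. (Fan [F4] uses a similar evaluation at odd primes.) Since $f(X+1)\equiv f(X)\pmod 8$, we get $I(f)\equiv0\pmod4$. However,
$$(c_1,\dots,c_8)=(28,\ 322,\ 1960,\ 6769,\ 13132,\ 13068,\ 5040,\ 0),$$
so $I(f)\equiv2\pmod4$. This is a contradiction.

The only other contribution to total degree 19 is a group $\mathbb Z/2$ generated by $\lambda_0^3y_1$. By Lemma 1, $T_2(n)^{19}$ has order 16 and needs exactly three generators. It is therefore $\mathbb Z/4\oplus(\mathbb Z/2)^2$. ∎
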